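\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\ov}{\overline}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\drk}{drk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Ex}{Ex}

\title[Dirichlet and Kronecker theorems]{The theorems of Dirichlet and Kronecker\\ on arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

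\begin{document}

\begin{abstract}
In this article, we study the effectivity up to $\R$-linear equivalence of adelic $\R$-divisors on a projective variety of dimension $d$ over a number field. We give a necessary and sufficient condition, and deduce that a pseudo-effective divisor orthogonal to a product of nef and big divisors is equivalent to an effective one. We then prove that the $\R$-sections of least norm of any adelic $\R$-divisor form a compact convex set of dimension at most $d$. As a consequence, the canonical divisor of an algebraic dynamical system has the Dirichlet property exactly when its class contains a totally invariant effective divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two classical theorems describe the small sections of an arithmetic divisor of degree zero on a number field. By Dirichlet's unit theorem, a small section exists as soon as real exponents are allowed. By Kronecker's theorem, a small section with integer exponents is unique up to a root of unity. Neither statement follows from counting lattice points, since the divisor lies on the boundary of the big cone.

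Moriwaki \cite{Mo13} asked whether the first theorem persists in higher dimension: does every pseudo-effective arithmetic $\R$-divisor have the \emph{Dirichlet property}, that is, is it $\R$-linearly equivalent to an effective one? He proved this when the underlying divisor is numerically trivial. He also proved it when the almost smallest sections can be taken in a finitely generated multiplicative group. The toric case was settled in \cite{BMPS}.

Chen and Moriwaki \cite{CM15} found counterexamples among the canonical divisors of dynamical systems whose preperiodic points are dense in the complex topology, such as abelian varieties and Latt\`es maps. Pineiro \cite{Pi} treated certain automorphisms. A sufficient condition for dynamical systems was given in \cite{CM17}. For curves over a trivially valued field, Chen and Moriwaki obtained a complete criterion \cite[Theorem 1.2]{CM20}. To our knowledge, over a number field the Dirichlet property had not been determined even for all rational maps of $\mathbb P^1$.

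The aim of this article is to prove versions of both classical theorems in arbitrary dimension, and to settle the dynamical case. Let $X$ be a normal and geometrically integral projective variety of dimension $d\geqslant1$ over a number field $K$. If $\ov D$ is pseudo-effective and $\ov A$ is big, then $\ov D+\varepsilon\ov A$ is equivalent to an effective divisor for each $\varepsilon>0$. Our first result says that one can pass to the limit unless the degree of these divisors keeps escaping to new prime divisors.

\begin{theo}\label{Thm: A}
Assume that $X$ is smooth. Let $\ov D$ be an adelic $\R$-divisor on $X$, and $\ov A$ an adelic divisor with $A$ ample.
\begin{enumerate}[label=\rm(\arabic*)]
\item $\ov D$ has the Dirichlet property if and only if there exist a reduced divisor $Z$, real numbers $\varepsilon_j\to0$ and effective adelic $\R$-divisors $\ov E_j\sim_\R\ov D+\varepsilon_j\ov A$ such that the $A$-degree of the part of $E_j$ outside $Z$ tends to $0$.
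\item If $\ov D$ is pseudo-effective and $(\ov D\cdot\ov B_1\cdots\ov B_d)=0$ for some nef and big adelic divisors $\ov B_1,\ldots,\ov B_d$, then $\ov D$ has the Dirichlet property.
\end{enumerate}
\end{theo}

For $d=0$, assertion (2) would be Dirichlet's theorem. It is also an arithmetic counterpart of Nakayama's theorem on divisors of numerical dimension zero \cite[Chapter V]{Na}.

We now turn to Kronecker's theorem. Let $\ov D=(D,(g_v)_v)$ be an adelic $\R$-divisor and $|D|_\R$ the set of effective $\R$-divisors $E=D+(s)$, with $s\in\Rat(X)^\times\otimes\R$. This convex set is in general of infinite dimension. With the usual weights $n_v$ of the product formula, we put
\[\lambda(E):=\sum_v n_v\inf_{X_v^\an}\big(g_v-\ln|s|_v\big).\]
Let $\Ex(\ov D)$ be the set, possibly empty, of those $E\in|D|_\R$ at which $\lambda$ attains its supremum. The main result of the article requires no positivity of $D$ or of the Green functions.

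\begin{theo}\label{Thm: B}
For any adelic $\R$-divisor $\ov D$ on $X$, the set $\Ex(\ov D)$ is compact and convex, of dimension at most $d$. In particular, only finitely many prime divisors occur in its elements. If $D+(s_0),\ldots,D+(s_r)$ are affinely independent elements of $\Ex(\ov D)$, then
\[\mathrm d\ln(s_1/s_0)\wedge\cdots\wedge\mathrm d\ln(s_r/s_0)\neq0.\]
\end{theo}

This produces a gap in the arithmetic Riemann--Roch problem. When $D$ is big, either $\ov D$ is big, so that the logarithm of the number of small sections of $n\ov D$ is of order $n^{d+1}$, or this logarithm is at most $d\ln n+O(1)$ (Corollary \ref{Cor: gap}). Theorem \ref{Thm: B} also allows us to apply a fixed point argument to a dynamical system.

\begin{theo}\label{Thm: C}
Let $f:X\to X$ be a surjective endomorphism and $D$ an $\R$-Cartier divisor such that $f^*D\sim_\R qD$ with $q>1$. The canonical compactification of $D$ has the Dirichlet property if and only if there exists $E\in|D|_\R$ such that $f^*E=qE$.
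\end{theo}

The sufficiency is essentially contained in \cite[\S3]{CM17}, and the new part is the necessity. For an endomorphism of $\mathbb P^d$, the Dirichlet property thus means that there is a totally invariant hypersurface. For $\mathbb P^1$, it means that $f\circ f$ is conjugate to a polynomial over $\ov K$.

Theorem \ref{Thm: B} rests on a theorem of Bogomolov type for monomials with real exponents (Theorem \ref{Thm: null}). For rational exponents it amounts to Zhang's theorem on subvarieties of tori \cite{Zh95a}, reproved by Bilu \cite{Bi}. For related results on points close to algebraic subgroups, see Habegger \cite{Ha}. With irrational exponents there is no quotient torus on which to work. We combine a differential argument modelled on that of Ax \cite{Ax} with the variational principle of \cite{SUZ,Yu} and the comparison of two limit measures introduced by Ullmo \cite{Ul} and Zhang \cite{Zh98}. An Archimedean place is essential. In particular, we do not settle the questions of Keel and Moriwaki on surfaces over finite fields which are recalled in \cite{CM20}.

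The second section concerns logarithmic differentials. In the third section, we recall the theory of adelic $\R$-divisors and bound the oscillation of Green functions. Theorem \ref{Thm: A} is proved in the fourth section. The fifth section deals with real monomials of height zero. Theorems \ref{Thm: B} and \ref{Thm: C} are deduced from it in the last two sections.

\section{Logarithmic differentials}

Throughout the article we fix a number field $K$ and an embedding $K\subset\C$. By \emph{function field} we mean a finitely generated extension $F/K$ in which $K$ is algebraically closed. We denote by $F_\C$ the field of fractions of $F\otimes_K\C$.

\subsection{Real monomials}

The elements of $F^\times_\R:=F^\times\otimes_{\mathbb Z}\R$ are called \emph{real monomials} and are written multiplicatively. To $\varphi=\prod f_i^{a_i}$ we attach the closed form
\[\omega_\varphi=\mathrm d\ln\varphi:=\sum a_i\frac{\mathrm df_i}{f_i}\in\Omega^1_{F_\C/\C}.\]
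Any discrete valuation of $F_\C$ extends to a linear form on $F_\R^\times$.

\begin{lemm}\label{Lem: residues}
Let $F_1\supset\C$ be a subfield of $F_\C$ which is algebraically closed in $F_\C$, and let $F'=F\cap F_1$. Let $\varphi_0,\ldots,\varphi_e\in F_\R^\times$ and $b_1,\ldots,b_e\in F_1$ satisfy $\omega_{\varphi_0}=\sum b_i\omega_{\varphi_i}$ in $\Omega^1_{F_\C/F_1}$. Then there are real numbers $c_i$ such that $\varphi_0\prod\varphi_i^{-c_i}\in (F')^\times_\R$.
\end{lemm}

\begin{proof}
Let $\ord$ be a divisorial valuation of $F_\C/F_1$. Taking residues gives $\ord(\varphi_0)=\sum b_i\ord(\varphi_i)$ in $F_1$. Choose an $\R$-linear form $\ell:F_1\to\R$ with $\ell(1)=1$, and put $c_i=\ell(b_i)$. Then $\varphi=\varphi_0\prod\varphi_i^{-c_i}$ has order zero for all such valuations.

Write $\varphi=\prod f_k^{a_k}$ with $f_k\in F^\times$ and with $a_k$ linearly independent over $\Q$. Each $f_k$ has order zero for all divisorial valuations of $F_\C/F_1$. Hence it is algebraic over $F_1$, and belongs to $F'$.
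\end{proof}

\begin{defi}
Let $V$ be a finite-dimensional subspace of $F_\R^\times$. Its \emph{rank} $\rk(V)$ is the dimension of its image in $F_\R^\times/K_\R^\times$. Its \emph{differential rank} $\drk(V)$ is the dimension of the $F_\C$-vector space generated by the forms $\omega_\varphi$, $\varphi\in V$.
\end{defi}

By Lemma \ref{Lem: residues} with $F_1=\C$, the rank is also the dimension of the $\C$-vector space generated by these forms. One has $\drk(V)\leqslant\min\{\rk(V),\trdeg_KF\}$.

\subsection{Descent to a subfield}

The following is a variant of the theorem of Ax \cite{Ax}.

\begin{prop}\label{Pro: Ax}
If $\drk(V)<\rk(V)$, there is a function field $F'\subset F$ such that $V'=V\cap(F')_\R^\times$ satisfies
\[\trdeg_KF'\leqslant\drk(V)\quad\text{and}\quad\trdeg_KF'<\rk(V').\]
\end{prop}

\begin{proof}
Let $W$ be the $F_\C$-span of the forms $\omega_\varphi$, $\varphi\in V$, and let $F_1=\{u\in F_\C:\mathrm du\in W\}$. This is a subfield containing $\C$ and algebraically closed in $F_\C$. Let $u_1,\ldots,u_t$ be a transcendence basis of $F_1/\C$, and let $F'=F\cap F_1$. Since $F$ and $\C$ are linearly disjoint over $K$, one has $\trdeg_KF'\leqslant t\leqslant\drk(V)$.

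Let $\varphi_1,\ldots,\varphi_m$ be a basis of a complement of $V'$ in $V$, so that $m=\rk(V)-\rk(V')$. The forms $\mathrm du_l$ and $\omega_{\varphi_i}$ generate $W$. After renumbering, $\mathrm du_1,\ldots,\mathrm du_t,\omega_{\varphi_1},\ldots,\omega_{\varphi_e}$ is a basis of $W$. Suppose that $e<m$, and write
\[\omega_{\varphi_{e+1}}=\sum_{i\leqslant e}b_i\,\omega_{\varphi_i}+\sum_lb_l'\,\mathrm du_l.\]
Differentiation gives $\sum\mathrm db_i\wedge\omega_{\varphi_i}+\sum\mathrm db'_l\wedge\mathrm du_l=0$. By Cartan's lemma, $\mathrm db_i\in W$, that is, $b_i\in F_1$. Lemma \ref{Lem: residues} then gives real numbers $c_i$ with $\varphi_{e+1}\prod\varphi_i^{-c_i}\in V'$, which is impossible.

Therefore $\drk(V)=t+m$, and $\rk(V')=t+\rk(V)-\drk(V)>t$.
\end{proof}

\section{Adelic $\R$-divisors}

For each place $v$ of $K$, let $|\cdot|_v$ extend the usual absolute value on $\Q_v$, and let $n_v=[K_v:\Q_v]/[K:\Q]$. We denote by $X_v^\an$ the Berkovich space of $X_{K_v}$, and by $v_0$ the place given by $K\subset\C$. Functions and measures on $X_{v_0}^\an$ are viewed on $X(\C)$, and are invariant under conjugation if $v_0$ is real. Our general reference is \cite{Mo16}.

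\subsection{Sections and their norms}

An \emph{adelic $\R$-divisor} $\ov D=(D,(g_v)_v)$ consists of an $\R$-Cartier divisor and of Green functions $g_v$ on $X_v^\an$. This means that $g_v+\ln|z|_v$ is continuous for each local equation $z$ of $D$, and that almost all $g_v$ come from one model of $(X,D)$. We say that $\ov D$ is \emph{effective} if $D\geqslant0$ and $g_v\geqslant0$ for all $v$.

For $s\in\Rat(X)_\R^\times$ we put $\widehat{(s)}=((s),(-\ln|s|_v)_v)$. These divisors define the relation $\sim_\R$. For a continuous function $u$ on $X_{v_0}^\an$, we denote by $\ov O(u)$ the zero divisor with Green function $u/n_{v_0}$ at $v_0$ and $0$ elsewhere.

An $\R$-Cartier divisor is effective if and only if its Green function at $v_0$ is bounded from below on the complex points of a dense Zariski open set. For $E=D+(s)\in|D|_\R$, put
\[m_v(s):=\inf_{X_v^\an}(g_v-\ln|s|_v).\]
These numbers are finite, and almost all are zero. One sees this on a resolution of $X$, where $E$ is a positive combination of effective Cartier divisors. The divisor $E$ determines $s$ up to $K_\R^\times$. By the product formula, $\lambda(E)=\sum n_vm_v(s)$ is therefore well defined. It is a concave function of $E$, and we denote its supremum by $\lambda_{\max}(\ov D)$.

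If $h_{\ov D}$ is the height function of $\ov D$, then
\begin{equation}\label{Equ: height}
\lambda(E)\leqslant h_{\ov D}(x)\qquad\text{for }x\in X(\ov K)\setminus\Supp(E).
\end{equation}
We fix a Zariski dense set $\Theta\subset X(\ov K)$ on which each height function is bounded, for instance the inverse image of the torsion points of $\mathbb G_m^d$ by a finite map $X\to\mathbb P^d$. Using points of $\Theta$ in \eqref{Equ: height}, we obtain $\lambda_{\max}(\ov D)<+\infty$.

\begin{lemm}\label{Lem: units}
The divisor $\ov D$ has the Dirichlet property if and only if $\lambda(E)\geqslant0$ for some $E\in|D|_\R$. If $\lambda(E)=0$, one can write $E=D+(s)$ with $m_v(s)=0$ for all $v$.
\end{lemm}

\begin{proof}
By the $S$-unit theorem, any finitely supported family $(c_v)$ with $\sum n_vc_v=0$ is of the form $(\ln|c|_v)$ with $c\in K_\R^\times$. Both assertions follow from $m_v(cs)=m_v(s)-\ln|c|_v$.
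\end{proof}

\subsection{Positivity}

An adelic $\Q$-divisor is \emph{nef} if its Green functions are semipositive and its height function is non-negative. Let
\[\widehat H^0(\ov D):=\{s\in\Rat(X)^\times:\ov D+\widehat{(s)}\text{ is effective}\}\cup\{0\}.\]
We say that $\ov D$ is \emph{big} if $\limsup n^{-d-1}\ln\#\widehat H^0(n\ov D)>0$, and \emph{pseudo-effective} if its sum with any big divisor is big. We use the following known results.

\begin{enumerate}[label=\rm(P\arabic*)]
\item\label{P1} (\cite{Zh95b,CT}) Let $\ov M_1,\ldots,\ov M_d$ be nef. They define positive measures $\mu_v$ of mass $(M_1\cdots M_d)$ on $X_v^\an$, and a height $h(Y)\geqslant0$ for each prime divisor $Y$. For any $\ov D$,
\[(\ov D\cdot\ov M_1\cdots\ov M_d)=h(D)+\sum_vn_v\int g_v\,\mathrm d\mu_v.\]
This number depends only on the $\R$-linear equivalence class of $\ov D$, and is non-negative if $\ov D$ is effective. The same holds on subvarieties. Thus an intersection number of nef divisors on a subvariety $Y$ does not decrease when one of them is replaced by a nef divisor which exceeds it by an effective divisor not containing $Y$.
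\item\label{P2} (\cite[Theorem 2.2]{Yu}, and \cite[\S5.2]{YZ} for adelic divisors) If $\ov P$ and $\ov R$ are nef and $(\ov P{}^{d+1})>(d+1)(\ov P{}^d\cdot\ov R)$, then $\ov P-\ov R$ is big. A nef divisor $\ov P$ is big if and only if $(\ov P{}^{d+1})>0$.
\item\label{P3} (\cite{Mo16}) Bigness is an open condition in each finite-dimensional space of adelic $\R$-divisors. It is preserved by $\sim_\R$, by positive multiples and by adding an effective divisor. It implies the Dirichlet property. If $D$ is big, then $\ov D+\ov O(c)$ is big for large $c$.
\item\label{P4} (\cite{Mo13}) If $X$ is smooth, $\ov N$ is pseudo-effective and $N$ is numerically trivial, then $N\sim_\R0$.
\end{enumerate}
The last result is stated in \cite{Mo13} for divisors on a model with continuous Archimedean Green functions. This suffices, since any adelic $\R$-divisor is bounded from above by such a divisor with the same generic fibre.

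\subsection{Oscillation of Green functions}

The second assertion below is an inequality of Bernstein--Walsh type. At a finite place it comes from Izumi's theorem.

\begin{prop}\label{Pro: oscillation}
Assume that $X$ is smooth, and fix adelic $\R$-divisors $\ov H_1,\ldots,\ov H_m$. Let $a\in\R^m$ and $s\in\Rat(X)_\R^\times$ be such that $\sum a_iH_i+(s)\geqslant0$. Denote by $u_v$ the Green functions of $\sum a_i\ov H_i+\widehat{(s)}$, and put $|a|=\sum|a_i|$.
\begin{enumerate}[label=\rm(\arabic*)]
\item Outside a finite set $S$ of places, $u_v$ attains its minimum at a point $\xi_v$ where the Green functions of all $\ov H_i$ vanish. Neither $S$ nor $\xi_v$ depends on $(a,s)$.
\item For any place $v$ and any non-empty open set $\Omega\subset X_v^\an$, there is a constant $C$, independent of $(a,s)$, such that
\[\inf_\Omega u_v\leqslant\inf_{X_v^\an}u_v+C|a|.\]
\end{enumerate}
\end{prop}

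\begin{proof}
(1) Outside a finite set of places, $X$ has a smooth projective model with integral fibres, and the Green functions of the $\ov H_i$ come from the closures of the $H_i$. Let $\xi_v$ be the point given by the special fibre. On the model, $\sum a_iH_i+(s)$ is the sum of an effective horizontal divisor and of a multiple of the fibre. The assertion follows.

(2) Changing the Green functions of the $H_i$ changes $u_v$ by $O(|a|)$. After decomposing the $H_i$ into prime divisors, we may assume that they are Cartier divisors.

If $v$ is Archimedean, we take smooth Green functions. Then $-u_v$ is $|a|\theta$-plurisubharmonic for a fixed K\"ahler form $\theta$. The assertion follows from the $L^1$-compactness of $\theta$-plurisubharmonic functions of supremum $0$ (see \cite{GZ}).

Let $v$ be finite. We work over $K_v$, with uniformiser $\varpi$. Divisorial points are dense in $X_v^\an$. We can therefore choose a normal projective model $\mathcal X$, whose special fibre is $\sum b_kY_k$, such that the point $\xi$ attached to $Y_1$ lies in $\Omega$. We shall prove that
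\begin{equation}\label{Equ: osc}
u_v(\xi)-\inf u_v\leqslant C|a|.
\end{equation}
Choose an ample line bundle $\mathcal L$ on $\mathcal X$, with generic fibre $L$, such that all $L\pm H_i$ are globally generated. For a section $t$ of a metrised line bundle we write $u_t=-\ln\|t\|$.

\smallskip\noindent{\bf Step 1:} Sections of $nL$.
The localisation of $\bigoplus_nH^0(\mathcal X,n\mathcal L)$ at its homogeneous maximal ideal is normal and excellent, hence analytically irreducible. It has dimension $d+2$. The formulas
\[w_k\Big(\sum t_n\Big)=\min_n\big(\ord_{Y_k}(t_n)+n\big)\]
define valuations centred at the maximal ideal. They are divisorial, since their residual transcendence degree is $d+1$. By Izumi's theorem in the form due to Rees \cite{Re,HS}, any two divisorial valuations centred at the maximal ideal of such a ring are bounded by constant multiples of each other.

Let $t$ be a non-zero section of $nL$, with $n\geqslant1$. We multiply it by a power of $\varpi$ so that $0\leqslant\min_k\ord_{Y_k}(t)/b_k<1$. Then $u_t\geqslant0$ for the model metric, and $w_k(t)=O(n)$ for some $k$. Hence $w_1(t)=O(n)$, and $u_t(\xi)-\inf u_t=O(n)$.

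\smallskip\noindent{\bf Step 2:} The case where $a\in\mathbb Z^m$ and $s$ is a rational function.
If $a=0$, then $s$ is constant. Otherwise, let $x$ be a point where $u_v$ is minimal. In fixed finite generating sets, choose sections $t_i$ of $L-\operatorname{sgn}(a_i)H_i$ such that $u_{t_i}(x)\leqslant C_0$. We may assume that $u_{t_i}\geqslant-C_0$ everywhere, where $C_0$ is independent of $(a,s)$. The product $t=s\prod t_i^{|a_i|}$ is a section of $|a|L$, and
\[u_v(\xi)\leqslant u_t(\xi)+C_0|a|\leqslant u_t(x)+O(|a|)\leqslant u_v(x)+O(|a|).\]

\smallskip\noindent{\bf Step 3:} The general case.
Write $s=\prod s_l^{c_l}$ with rational functions $s_l$. The pairs $(a,c)$ which satisfy the effectivity condition form a rational polyhedral cone. On this cone the left side of \eqref{Equ: osc} is convex and positively homogeneous. By Step 2, the inequality holds at rational points. Each point of the cone is a convex combination of arbitrarily close rational points of the cone, so the inequality holds everywhere.
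\end{proof}

\section{Existence of small sections}

In this section, $X$ is smooth.

\subsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{Thm: A} (1)]
The condition is necessary, as one sees by taking $\varepsilon_j=0$. Conversely, let $Z_1,\ldots,Z_m$ be the components of $Z$, equipped with arbitrary adelic structures. Write
\[\ov E_j=\ov D+\varepsilon_j\ov A+\widehat{(s_j)},\qquad E_j=\sum_ia_{ij}Z_i+R_j,\]
where $R_j\geqslant0$ has no component in $Z$ and has degree tending to $0$. The degrees of the $E_j$ are bounded. After extraction, $a_{ij}$ converges to some $a_i\geqslant0$. Put
\[\ov N=\ov D-\sum_ia_i\ov Z_i,\qquad\ov\Delta_j=\varepsilon_j\ov A+\sum_i(a_i-a_{ij})\ov Z_i.\]
Then $N+\Delta_j+(s_j)=R_j$. So $N$ is pseudo-effective of degree zero, and hence numerically trivial.

\smallskip\noindent{\bf Step 1:} We show that $N\sim_\R0$.
Apply Proposition \ref{Pro: oscillation} to the family $(\ov D,\ov A,\ov Z_1,\ldots,\ov Z_m)$. The Green functions of $\ov N+\ov\Delta_j+\widehat{(s_j)}$ are
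\[u_{j,v}=g_{E_j,v}-\sum_ia_{ij}g_{Z_i,v},\qquad\text{where }g_{E_j,v}\geqslant0.\]
For $v\notin S$, one has $\inf u_{j,v}=g_{E_j,v}(\xi_v)\geqslant0$. For $v\in S$, choose a non-empty open set $\Omega$ on which the $g_{Z_i,v}$ are bounded. The functions $u_{j,v}$ are bounded from below on $\Omega$, uniformly in $j$. By the proposition, the same holds on $X_v^\an$.

By Lemma \ref{Lem: units}, there is thus a constant $c$ such that all $\ov N+\ov O(c)+\ov\Delta_j$ have the Dirichlet property. If $\ov B$ is big, then $\ov B-\ov\Delta_j$ is big for large $j$, and so $\ov N+\ov O(c)+\ov B$ is big. Hence $\ov N+\ov O(c)$ is pseudo-effective, and \ref{P4} gives $N\sim_\R0$.

\smallskip\noindent{\bf Step 2:} We replace $\ov D$ by an equivalent divisor, so that $D=\sum a_iZ_i$, and we modify $s_j$ and $S$ accordingly. Let $m_v=\inf g_v$, which is zero for $v\notin S$. We show that $\sum n_vm_v\geqslant0$.

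The divisor underlying $\ov\Delta_j+\widehat{(s_j)}$ is now $R_j$, and its Green functions are
\[w_{j,v}=g_{E_j,v}-g_v+\sum_i(a_i-a_{ij})g_{Z_i,v}.\]
As above, $\inf w_{j,v}\geqslant0$ for $v\notin S$. Let $\eta>0$. For $v\in S$, choose a non-empty open set $\Omega$ on which $g_v<m_v+\eta$ and the $g_{Z_i,v}$ are bounded. This is possible because $Z_v^\an$ is nowhere dense. On $\Omega$ one has $w_{j,v}\geqslant-m_v-\eta-o(1)$. The coefficients of $\ov\Delta_j$ tend to $0$, so Proposition \ref{Pro: oscillation} (2) gives
\[\inf_{X_v^\an}w_{j,v}\geqslant-m_v-\eta-o(1).\]
On the other hand, \eqref{Equ: height} applied to a point of $\Theta$ outside $R_j$ gives
\[\sum_vn_v\inf_{X_v^\an}w_{j,v}\leqslant\sup_\Theta h_{\ov\Delta_j}=o(1).\]
Letting $j\to+\infty$ and then $\eta\to0$, we obtain $\lambda(D)=\sum n_vm_v\geqslant0$. We conclude by Lemma \ref{Lem: units}.
\end{proof}

\subsection{A numerical condition}

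\begin{proof}[Proof of Theorem \ref{Thm: A} (2)]
We may choose $\ov A=\ov A_0+\ov O(1)$, with $\ov A_0$ nef and $A_0$ ample. Then $\ov A$ is nef and big, and the height of a prime divisor satisfies $h_{\ov A}(Y)\geqslant d\deg_A(Y)$.

By \ref{P2}, for a large integer $k$ each $k\ov B_i-\ov A$ is big. It is therefore equivalent to an effective divisor $\ov G_i$. Let $Z$ be the union of the supports of the $G_i$, and let $h$ be the height attached to $\ov B_1,\ldots,\ov B_d$. By \ref{P1}, any prime divisor $Y\not\subset Z$ satisfies
\[k^dh(Y)\geqslant h_{\ov A}(Y)\geqslant\deg_A(Y).\]
Since $\ov D$ is pseudo-effective, there are effective divisors $\ov E_j\sim_\R\ov D+j^{-1}\ov A$. Let $R_j$ be the part of $E_j$ outside $Z$. Again by \ref{P1},
\[k^{-d}\deg_A(R_j)\leqslant h(E_j)\leqslant(\ov E_j\cdot\ov B_1\cdots\ov B_d)=j^{-1}(\ov A\cdot\ov B_1\cdots\ov B_d).\]
Hence the first part of the theorem applies.
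\end{proof}

\section{Real monomials of height zero}

Let $F$ be a function field. Inequalities between functions $\ln|\varphi|_v$ are understood on $U_v^\an$, where $U$ is a model of $F$ on which all the rational functions involved are invertible. By continuity and density, the choice of $U$ does not matter.

\begin{defi}
A finite-dimensional subspace $V\subset F_\R^\times$ is \emph{null} if the following holds. Let $\varphi_1,\ldots,\varphi_r\in V$ and $t\in F_\R^\times$, and let $(c_v)$ be a finitely supported family of real numbers. If
\[\ln|t|_v+c_v\leqslant\sum_i\big|\ln|\varphi_i|_v\big|\qquad\text{for all }v,\]
then $\sum n_vc_v\leqslant0$.
\end{defi}

By the product formula, $V$ is null if the heights of the values of its elements tend to zero along a generic sequence of algebraic points. The purpose of this section is to prove the following result.

\begin{theo}\label{Thm: null}
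If $V$ is null, then $\drk(V)=\rk(V)$.
\end{theo}

\subsection{Approximation by rational exponents}\label{Sub: approximation}

In this subsection and the next, we assume that $V$ is null and that $d=\trdeg_KF\geqslant1$. We fix two $d$-tuples $\Phi=(\varphi_i)$ and $\Psi=(\psi_i)$ in $V$ such that the forms
\[\omega_\Phi=\omega_{\varphi_1}\wedge\cdots\wedge\omega_{\varphi_d},\qquad\omega_\Psi=\omega_{\psi_1}\wedge\cdots\wedge\omega_{\psi_d}\]
are both non-zero.

Choose a smooth affine model $U$ and a closed immersion $(f_1,\ldots,f_n):U\to\mathbb G_m^n$ such that each element of $V$ is of the form $f^m=\prod f_l^{m_l}$ with $m\in\R^n$. For $m\in\mathbb Z^n$, let $\ov L(m)$ be the pull-back by $f^m$ of the nef adelic divisor $([0]+[\infty],(|\ln|z|_v|)_v)$ on $\mathbb P^1$. It is defined on a suitable smooth projective compactification of $U$. We extend the definition to $m\in\Q^n$ by homogeneity. Sums and intersection numbers are taken on common compactifications.

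We approximate the exponents of the $\varphi_i$ by sequences of rational vectors $m_{ij}$, and those of the $\psi_i$ by sequences $m'_{ij}$. Put
\[\ov L_j=\sum_i\ov L(m_{ij}),\qquad\ov M_j=\sum_i\ov L(m'_{ij}),\qquad\ov Q=\sum_l\ov L(e_l),\]
where $(e_l)$ is the standard basis of $\mathbb Z^n$. These divisors are nef and effective, and so is $\ov P_j=\ov L_j+\ov M_j$. Let
\[G_v=\sum_i\big|\ln|\varphi_i|_v\big|+\sum_i\big|\ln|\psi_i|_v\big|.\]
By the triangle inequality, there are a constant $C$ and positive rational numbers $\delta_j\to0$ such that
\begin{equation}\label{Equ: triangle}
g_{P_j,v}\leqslant G_v+\delta_jg_{Q,v},\qquad g_{P_j,v}\leqslant Cg_{Q,v}\qquad\text{for all }v.
\end{equation}
By the second inequality and \ref{P1}, all geometric and arithmetic intersection numbers formed with $\ov L_j$, $\ov M_j$ and finitely many fixed nef divisors are bounded independently of $j$.

Let $\mu_j$ be the measure of $\ov L_j$ at $v_0$. It has mass $(L_j^d)$ and does not charge the boundary of $U$. We define on $U(\C)$ the Bedford--Taylor measure \cite{BT}
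\[\mu_\Phi=\Big(\mathrm{dd}^c\sum_i\big|\ln|\varphi_i|\big|\Big)^d.\]
It does not charge proper analytic subsets. Let $U'\subset U(\C)$ be the dense open set where $\omega_\Phi$ and $\omega_\Psi$ do not vanish. On $U'$, local branches $z_i$ of $\ln\varphi_i$ are coordinates, and the potential of $\mu_\Phi$ is $\sum|\operatorname{Re}z_i|$. Hence, with a constant $c_d>0$,
\begin{equation}\label{Equ: measure}
\mu_\Phi=c_d\,|\omega_\Phi|\quad\text{on}\quad T_\Phi=\{x\in U':|\varphi_1(x)|=\cdots=|\varphi_d(x)|=1\},
\end{equation}
and $\mu_\Phi$ is carried by $T_\Phi$. The set $T_\Phi$ is a closed totally real submanifold of $U'$ of dimension $d$. A priori it could be empty. We use similar notation for $\Psi$.

\begin{lemm}\label{Lem: tight}
The measure $\mu_\Phi$ is finite and non-zero, and $\int u\,\mathrm d\mu_j\to\int u\,\mathrm d\mu_\Phi$ for each bounded continuous function $u$ on $U(\C)$. In particular, $(L_j^d)$ has a positive limit. The same holds for $\Psi$ and $\ov M_j$.
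\end{lemm}

\begin{proof}
The potentials converge locally uniformly. By \cite{BT}, the convergence holds for $u$ of compact support. The function $g_{Q,v_0}$ is proper on $U(\C)$, and \ref{P1} gives
\[n_{v_0}\int g_{Q,v_0}\,\mathrm d\mu_j\leqslant(\ov Q\cdot\ov L{}_j^d)=O(1).\]
So no mass escapes to infinity, and the convergence holds for bounded $u$.

It remains to show that $\liminf(L_j^d)>0$. Let $x_0\in U'$. The function $\sum_i\big|\ln|f^{m_{ij}}|-\ln|\varphi_i(x_0)|\big|$ is another semipositive Green function of $L_j$. Its Monge--Amp\`ere measure also has mass $(L_j^d)$. These measures converge to a measure which is non-zero near $x_0$, by the computation leading to \eqref{Equ: measure}.
\end{proof}

\begin{lemm}\label{Lem: zero}
One has $(\ov L_j\cdot\ov M{}_j^d)\to0$.
\end{lemm}

\begin{proof}
It suffices to show that $(\ov P{}_j^{d+1})\to0$. By Lemma \ref{Lem: tight}, there is an index $k$ such that $(P_k^d)>2d\delta_k(P_k^{d-1}\cdot Q)$. By Siu's inequality, $P_k-2\delta_kQ$ is big. Choose $t_0\in F_\R^\times$ such that $P_k-2\delta_kQ+\delta_k(t_0)\geqslant0$. The Green functions of this divisor are bounded from below, and are non-negative at almost all places. With \eqref{Equ: triangle}, this gives a finitely supported family $(c_v)$ such that
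\begin{equation}\label{Equ: division}
\ln|t_0|_v+g_{Q,v}\leqslant\delta_k^{-1}G_v+c_v\qquad\text{for all }v.
\end{equation}

Suppose that $(\ov P{}_j^{d+1})$ is bounded away from $0$ along a subsequence. Since $(P_j^d)$ is bounded, \ref{P2} provides $b>0$ such that $\ov P_j-\ov O(b)$ is big along this subsequence. Let $b_v$ be the Green functions of $\ov O(b)$. There are $t_j\in F_\R^\times$ such that $\ln|t_j|_v+b_v\leqslant g_{P_j,v}$. By \eqref{Equ: triangle} and \eqref{Equ: division},
\[\ln|t_jt_0^{\delta_j}|_v+b_v-\delta_jc_v\leqslant(1+\delta_j/\delta_k)\,G_v\qquad\text{for all }v.\]
As $V$ is null, we obtain $b\leqslant\delta_j\sum n_vc_v$. This is false for large $j$.
\end{proof}

\subsection{Comparison of measures}

\begin{prop}\label{Pro: comparison}
The forms $\omega_\Phi$ and $\omega_\Psi$ are proportional over $\C$.
\end{prop}

\begin{proof}
Let $u$ be the sum of a constant and of a smooth function with compact support in $U(\C)$, invariant under conjugation if $v_0$ is real. Assume that $\int u\,\mathrm d\mu_\Phi>0$. On a fixed smooth compactification of $U$, write $\ov O(u)=\ov H_1-\ov H_2$ with $\ov H_1$ and $\ov H_2$ nef. For rational $\varepsilon\in\mathopen]0,1\mathclose]$, put $\ov P=\ov L_j+\varepsilon\ov H_1$ and $\ov R=\varepsilon\ov H_2$. Then
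\[(\ov P{}^{d+1})-(d+1)(\ov P{}^d\cdot\ov R)\geqslant(d+1)\,\varepsilon\int u\,\mathrm d\mu_j-C'\varepsilon^2,\]
where $C'$ is independent of $j$ and $\varepsilon$. By Lemma \ref{Lem: tight} and \ref{P2}, we can fix $\varepsilon$ so that $\ov L_j+\varepsilon\ov O(u)$ is big for all large $j$. Its intersection with $\ov M{}_j^d$ is then non-negative. Letting $j\to+\infty$ and using Lemmas \ref{Lem: tight} and \ref{Lem: zero}, we obtain $\int u\,\mathrm d\mu_\Psi\geqslant0$.

Thus $\int u\,\mathrm d\mu_\Phi>0$ implies $\int u\,\mathrm d\mu_\Psi\geqslant0$. We apply this to the functions $\pm u+c$ with $c\in\R$. It follows that the two measures are proportional: $\mu_\Phi=\kappa\mu_\Psi$ with $\kappa>0$.

By \eqref{Equ: measure}, the manifolds $T_\Phi$ and $T_\Psi$ coincide and are non-empty, and $|\omega_\Phi|=\kappa|\omega_\Psi|$ on them. The restrictions of $(\sqrt{-1})^{-d}\omega_\Phi$ and $(\sqrt{-1})^{-d}\omega_\Psi$ to $T_\Phi$ are real volume forms. So the rational function $\rho=\omega_\Phi/\omega_\Psi$ satisfies $\rho^2=\kappa^2$ on $T_\Phi$. In the coordinates $z_i$, a holomorphic function vanishing on $\{\operatorname{Re}z=0\}$ is zero. Hence $\rho$ is constant.
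\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: null}]
Consider a counterexample for which $d=\trdeg_KF$ is minimal. Clearly $d\geqslant1$. Let $F'$ and $V'$ be given by Proposition \ref{Pro: Ax}. An inequality on a model of $F'$ pulls back to a model of $F$, so $V'$ is null in $(F')_\R^\times$. Since $\rk(V')>\trdeg_KF'$, it is again a counterexample. By minimality, $d\leqslant\trdeg_KF'\leqslant\drk(V)$.

We can thus choose a $d$-tuple $\Phi$ in $V$ with $\omega_\Phi\neq0$. For $\psi\in V$, write $\omega_\psi=\sum b_i\omega_{\varphi_i}$ with $b_i\in F_\C$. By Cramer's rule, $b_i=\omega_\Psi/\omega_\Phi$, where $\Psi$ is obtained from $\Phi$ by replacing $\varphi_i$ with $\psi$. Either $b_i=0$, or $b_i$ is constant by Proposition \ref{Pro: comparison}. Therefore $\rk(V)=d=\drk(V)$, a contradiction.
\end{proof}

\section{Sections of least norm}

\begin{proof}[Proof of Theorem \ref{Thm: B}]
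We may assume that $\Ex(\ov D)$ is non-empty. After subtracting $\ov O(\lambda_{\max}(\ov D))$, we may also assume that $\lambda_{\max}(\ov D)=0$. The set $\Ex(\ov D)$ is convex because $\lambda$ is concave.

Let $E_i=D+(s_i)$, $0\leqslant i\leqslant r$, be affinely independent elements of $\Ex(\ov D)$. By Lemma \ref{Lem: units}, we may assume that $m_v(s_i)=0$ for all $i$ and $v$. Put
\[s=(s_0\cdots s_r)^{1/(r+1)},\qquad\varphi_i=s_i/s_0,\qquad g'_v=g_v-\ln|s|_v.\]
The functions $g_v-\ln|s_i|_v$ are non-negative, and their sum is $(r+1)g'_v$. Since $\ln|\varphi_i|_v$ is a difference of two of them,
\[\big|\ln|\varphi_i|_v\big|\leqslant(r+1)g'_v.\]

Let $V$ be the span of $\varphi_1,\ldots,\varphi_r$, which has rank $r$. We claim that $V$ is null. Suppose that $\ln|t|_v+c_v\leqslant\sum_k|\ln|\psi_k|_v|$ for all $v$, with $\psi_k\in V$. There is a constant $C>0$ such that the right side is at most $Cg'_v$ for all $v$. Hence
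\[g_v-\ln|st^{1/C}|_v\geqslant c_v/C.\]
So $E=D+(st^{1/C})$ is effective, and $\sum n_vc_v\leqslant C\lambda(E)\leqslant0$. This proves the claim. Theorem \ref{Thm: null} now gives $\omega_{\varphi_1}\wedge\cdots\wedge\omega_{\varphi_r}\neq0$, and in particular $r\leqslant d$.

Take $r$ maximal. Then $\Ex(\ov D)$ lies in the set $\Pi$ of effective divisors $\sum a_iE_i$ with $\sum a_i=1$. This is a compact polytope, since its elements have fixed degree and are supported on a fixed divisor. Each function $a\mapsto m_v(\prod s_i^{a_i})$ is an infimum of affine functions, so it is upper semicontinuous on $\Pi$. By Proposition \ref{Pro: oscillation} (1), applied to the divisors $\ov D+\widehat{(s_i)}$ on a resolution of $X$, almost all of these functions vanish identically. Hence $\lambda$ is upper semicontinuous on $\Pi$, and $\Ex(\ov D)$ is closed.
\end{proof}

\begin{coro}\label{Cor: gap}
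If $\lambda_{\max}(\ov D)\leqslant0$, then $\#\widehat H^0(n\ov D)=O(n^d)$. This holds in particular if $D$ is big and $\ov D$ is not big.
\end{coro}

\begin{proof}
Let $s$ be a non-zero element of $\widehat H^0(n\ov D)$. All the numbers $m_v(s^{1/n})$ are non-negative. So they all vanish, and $D+\frac1n(s)$ belongs to $\Ex(\ov D)$. Thus $(s)$ is an integer point of $n(\Ex(\ov D)-D)$. By Theorem \ref{Thm: B}, such a point is determined by at most $d$ fixed coordinates, each of size $O(n)$. Two sections with the same divisor differ by a constant of absolute value $1$ at all places, that is, by a root of unity of $K$. This proves the first assertion.

Suppose that $D$ is big and that $\lambda(E)=c>0$ for some $E\in|D|_\R$. Then $\ov D-\ov O(c)$ has the Dirichlet property, and
\[\ov D=(1-\varepsilon)\big(\ov D-\ov O(c)\big)+\varepsilon\big(\ov D+\ov O((1-\varepsilon)c/\varepsilon)\big).\]
For small $\varepsilon>0$, \ref{P3} shows that $\ov D$ is big.
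\end{proof}

\begin{exem}
Let $\ov D$ be the hyperplane at infinity of $\mathbb P^d$, with $g_v=\ln\max\{1,|z_1|_v,\ldots,|z_d|_v\}$. The torsion points have height zero, so $\lambda_{\max}(\ov D)=0$. The $d+1$ coordinate hyperplanes belong to $\Ex(\ov D)$, and the monomials of degree at most $n$ belong to $\widehat H^0(n\ov D)$. The bounds of Theorem \ref{Thm: B} and Corollary \ref{Cor: gap} are therefore optimal.
\end{exem}

\begin{rema}
The analogues of Theorems \ref{Thm: A} (1) and \ref{Thm: B} fail for curves over a trivially valued field. Equip an $\R$-divisor $D$ with the canonical Green function of \cite{CM20}. If $D$ has degree zero and is not principal, the condition of Theorem \ref{Thm: A} (1) holds with $Z=\emptyset$, but there is no section. If $\deg(D)>0$, all sections have norm $1$, so those of least norm form a set of infinite dimension.
\end{rema}

\section{Algebraic dynamical systems}

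Let $f:X\to X$ be a surjective endomorphism. It is finite, and we denote its degree by $e$. Let $D$ be an $\R$-Cartier divisor such that $f^*D=qD+(\varphi)$, where $q>1$ is real and $\varphi\in\Rat(X)_\R^\times$. The \emph{canonical compactification} \cite{Zh95b,CM15} is the unique adelic $\R$-divisor $\ov D=(D,(g_v)_v)$ such that
\[f^*\ov D=q\ov D+\widehat{(\varphi)}.\]
The following result describes all its small sections.

\begin{theo}\label{Thm: dynamics}
For any $E\in|D|_\R$ one has $\lambda(E)\leqslant0$. Equality holds if and only if $\Supp(E)$ is contained in a reduced divisor $Z$, possibly empty, such that $f^{-1}(Z)=Z$ as sets.
\end{theo}

\begin{proof}
Let $E=D+(s)\in|D|_\R$. The divisor $T(E):=q^{-1}f^*E$ belongs to $|D|_\R$. It is given by the section $(\varphi\cdot f^*s)^{1/q}$, whose Green functions are $q^{-1}(g_v-\ln|s|_v)\circ f$. Since $f$ is surjective on $X_v^\an$,
\begin{equation}\label{Equ: T}
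\lambda(T(E))=q^{-1}\lambda(E).
\end{equation}

\smallskip\noindent{\bf Step 1:} We show that $\lambda\leqslant0$.
Let $s'=s^q\varphi^{-1}$. Then $f^*\ov D+\widehat{(s')}=q(\ov D+\widehat{(s)})$, so that $\ln|s'|_v\leqslant g_v\circ f-qm_v(s)$. Let $t$ be the $e$-th root of the norm of $s'$ with respect to $f$. We average the inequality over the geometric fibres of $f$, above a dense open set where $f$ is \'etale. This gives
\[\ln|t|_v\leqslant g_v-qm_v(s).\]
Hence $D+(t)$ is effective, and $\lambda(D+(t))\geqslant q\lambda(E)$. Since $\lambda$ is bounded from above and $q>1$, iteration shows that $\lambda(E)\leqslant0$.

\smallskip\noindent{\bf Step 2:} Assume that $\lambda(E)=0$.
Then $\Ex(\ov D)=\{\lambda=0\}$, and this set is stable under $T$ by \eqref{Equ: T}. By Theorem \ref{Thm: B}, the union $Z$ of the supports of its elements is a reduced divisor. The stability gives $f^{-1}(Z)\subset Z$. As $f$ is finite and surjective, $f^{-1}(Z)$ has at least as many components of codimension one as $Z$. Hence $f^{-1}(Z)=Z$.

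\smallskip\noindent{\bf Step 3:} Assume that $\Supp(E)\subset Z=f^{-1}(Z)$.
On divisors supported on $Z$, the map $f^*$ is the product of a permutation matrix and a positive diagonal matrix. So $T$ is an injective affine self-map, and hence a bijection, of the affine space of such divisors which are $\R$-linearly equivalent to $D$. Both $T$ and $T^{-1}$ preserve the compact polytope $\Pi$ of its effective elements. The concave function $\lambda$ is finite at the vertices of $\Pi$, and so it is bounded from below on $\Pi$. Therefore
\[\lambda(E)=q^{-n}\lambda(T^{-n}(E))\longrightarrow0\qquad(n\to+\infty).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: C}]
If $f^*E=qE$, then $\lambda(E)=0$ by \eqref{Equ: T}, and $\ov D$ has the Dirichlet property by Lemma \ref{Lem: units}.

Conversely, assume that $\ov D$ has the Dirichlet property. By Theorems \ref{Thm: dynamics} and \ref{Thm: B}, the set $\Ex(\ov D)=\{\lambda=0\}$ is non-empty, compact, convex and of finite dimension. It is stable under the affine map $T$. For $E_0$ in this set, any limit point $E$ of the averages $\frac1n\sum_{k<n}T^k(E_0)$ satisfies $T(E)=E$.
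\end{proof}

\begin{exem}
\begin{enumerate}[label=\rm(\arabic*)]
\item Let $X=\mathbb P^d$ and let $D$ be a hyperplane. Any non-zero effective divisor has a multiple in $|D|_\R$. So the Dirichlet property holds exactly when $f$ has a totally invariant hypersurface. By taking the union of the conjugates, this can be tested over $\ov K$. For $d=1$ it means that $f$ has an exceptional point, that is, that $f\circ f$ is conjugate to a polynomial.
\item Suppose that $f$ is \'etale in codimension one. Then $f^*E$ and $E$ have the same largest coefficient, so the Dirichlet property fails unless $D\sim_\R0$. This covers all automorphisms and all isogenies. It recovers the examples of abelian varieties in \cite{CM15} and of automorphisms in \cite{Pi}.
\end{enumerate}
\end{exem}

\begin{thebibliography}{99}

\bibitem{Ax} J. Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971).

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982).

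\bibitem{Bi} Y. Bilu, \emph{Limit distribution of small points on algebraic tori}, Duke Math. J. 89 (1997).

\bibitem{BMPS} J. I. Burgos Gil, A. Moriwaki, P. Philippon and M. Sombra, \emph{Arithmetic positivity on toric varieties}, J. Algebraic Geom. 25 (2016).

\bibitem{CT} A. Chambert-Loir and A. Thuillier, \emph{Mesures de Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier 59 (2009).

\bibitem{CM15} H. Chen and A. Moriwaki, \emph{Algebraic dynamical systems and Dirichlet's unit theorem on arithmetic varieties}, Int. Math. Res. Not. (2015), arXiv:1312.3528.

\bibitem{CM17} H. Chen and A. Moriwaki, \emph{Sufficient conditions for the Dirichlet property}, arXiv:1704.01410.

\bibitem{CM20} H. Chen and A. Moriwaki, \emph{Arakelov theory on arithmetic surfaces over a trivially valued field}, arXiv preprint, February 2020.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005).

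\bibitem{Ha} P. Habegger, \emph{A Bogomolov property for curves modulo algebraic subgroups}, Bull. Soc. Math. France 137 (2009).

\bibitem{HS} R. H\"ubl and I. Swanson, \emph{Discrete valuations centered on local domains}, J. Pure Appl. Algebra 161 (2001).

\bibitem{Mo13} A. Moriwaki, \emph{Toward Dirichlet's unit theorem on arithmetic varieties}, Kyoto J. Math. 53 (2013).

\bibitem{Mo16} A. Moriwaki, \emph{Adelic divisors on arithmetic varieties}, Mem. Amer. Math. Soc. 242 (2016).

\bibitem{Na} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

\bibitem{Pi} J. Pineiro, \emph{Hyperbolic polarized dynamics, pairs of inverse maps and the Dirichlet property}, arXiv:1909.03507.

\bibitem{Re} D. Rees, \emph{Izumi's theorem}, in Commutative algebra (Berkeley, 1987), Springer, 1989.

\bibitem{SUZ} L. Szpiro, E. Ullmo and S. Zhang, \emph{\'Equir\'epartition des petits points}, Invent. Math. 127 (1997).

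\bibitem{Ul} E. Ullmo, \emph{Positivit\'e et discr\'etion des points alg\'ebriques des courbes}, Ann. of Math. 147 (1998).

\bibitem{Yu} X. Yuan, \emph{Big line bundles over arithmetic varieties}, Invent. Math. 173 (2008).

\bibitem{YZ} X. Yuan and S. Zhang, \emph{Adelic line bundles on quasi-projective varieties}, Annals of Mathematics Studies, Princeton University Press, 2026.

\bibitem{Zh95a} S. Zhang, \emph{Positive line bundles on arithmetic varieties}, J. Amer. Math. Soc. 8 (1995).

\bibitem{Zh95b} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. 4 (1995).

\bibitem{Zh98} S. Zhang, \emph{Equidistribution of small points on abelian varieties}, Ann. of Math. 147 (1998).

\end{thebibliography}
\end{document}
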